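\documentclass[reqno]{amsart}
\usepackage{enumerate,amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{{\rm\bf Remark}}[section]
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[LDP for autoregressions with non-Gaussian noise]
{Large deviations principle for empirical covariance and unit root estimators with non-Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large deviations at speed $n$ for linear time series whose i.i.d. noise is Gaussian integrable and has regular tails, but need not be Gaussian. For every moving average process with a continuous transfer function, we prove the large deviations principle for the empirical covariances. For the model
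$$X_k=\theta_nX_{k-1}+\xi_k,\qquad \theta_n\to\theta,$$
we prove it for the least squares and Yule-Walker estimators in the stable, unit root, nearly unstable and explosive cases. Their rate functions are expressed through the spectral radius of a positive operator. The noise needs a density only in the explosive case. An example shows that Gaussian integrability alone is not sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Inference on an autoregressive root, and in particular the unit root test of Dickey and Fuller \cite{DF}, rests on ratios of quadratic forms of the observations. In the stable and unit root cases the limit laws of these ratios do not depend on the distribution of the noise. The probability of an error of fixed size does depend on it, and its exponential rate has been computed mainly for Gaussian noise.

We consider the linear autoregressive model
\begin{equation}\label{M}
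X_k=\theta_nX_{k-1}+\xi_k,\qquad k=1,\dots,n,
\end{equation}
where $(\xi_k)_{k\in\zz}$ is a centered i.i.d. sequence with law $\mu$ and $\theta_n\to\theta\in\rr$. The dependence of $X_k$ on $n$ is omitted from the notation. We also consider the general moving average process
\begin{equation}\label{MA}
X_k=(a*\xi)_k=\sum_{j\in\zz}a_j\xi_{k-j},\qquad k\in\zz .
\end{equation}
The statistics of interest are the empirical covariance
$$C^*_{l,n}=\frac1{n-l}\sum_{k=1}^{n-l}X_{k+l}X_k$$
and the least squares and Yule-Walker estimators
$$
\hat\theta_n=\frac{\sum_{k=1}^nX_kX_{k-1}}{\sum_{k=1}^nX_{k-1}^2},\qquad
\tilde\theta_n=\frac{\sum_{k=1}^nX_kX_{k-1}}{\sum_{k=0}^nX_k^2}.
$$

For Gaussian noise, Donsker and Varadhan \cite{DV} proved the large deviations principle (LDP) at process level, and Bryc and Dembo \cite{BD} treated the empirical variance. Bercu, Gamboa and Rouault \cite{BGR} obtained the LDP for Toeplitz quadratic forms and for both estimators in the stable case. They showed that a few exceptional eigenvalues can change the rate function. Bercu \cite{B} treated $\tilde\theta_n$ in the unstable and explosive cases. Joint principles and boundary terms are studied in \cite{KLP,ZS}. The results on quadratic forms all use the explicit Gaussian Laplace transform.

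For non-Gaussian noise, Wu \cite{Wu} proved the process level LDP for \eqref{MA} when $\ee e^{\alpha\xi_0^2}<\infty$ for some $\alpha>0$. His result covers the covariances when this holds for \emph{every} $\alpha$, a condition that excludes all tails of Gaussian order (see the account in \cite{KLP}). For general Markov chains there are lower bounds \cite{AN} and self-normalized partial principles \cite{F}. Most other work concerns moderate deviations; see Worms \cite{W}, Mas and Menneteau \cite{MM}, and Djellout, Guillin and Wu \cite{DGW}.

Near the unit root, Miao, Wang and Yang \cite{MWY} proved moderate deviations for $C^*_{l,n}$, $\hat\theta_n$ and $\tilde\theta_n$ under Gaussian integrability. Pro\"{\i}a \cite{P} extended their work to higher orders. He singled out large deviations as a challenging next problem, and noted that it was not fully solved even for a fixed stable model \cite[Section 2.3]{P}.

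The purpose of this paper is to solve that problem, for noise with regular tails, for stable models of any order and for first order models with any root. Theorem \ref{T1} gives the LDP for functionals of quadratic growth of \eqref{MA}. Theorem \ref{T2} gives it for both estimators in \eqref{M}, for every real $\theta$. Theorem \ref{T3} covers the stationary nearly unstable model of \cite{MWY}. To our knowledge, no LDP at speed $n$ was known for these statistics with non-Gaussian noise when $|\theta|\ge1$ or when the tails are of Gaussian order. We do not treat higher order models with roots on or outside the unit circle.

The proofs separate the bulk of the sample from its two ends. The bulk is handled by repeating blocks, as in the subadditive method of Ruelle and Lanford. This accounts for large innovations inside the sample without any regularity of the tails, which is needed only at the ends. Section 2 states the results and Section 3 contains auxiliary lemmas. The proofs occupy Sections 4--7, and the Appendix gives a counterexample.

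\section{Main results}

\subsection{Assumptions}

Throughout, an LDP has speed $n$ and a good rate function, and $0\cdot\infty=0$. For the process \eqref{MA} the noise may take values in any Euclidean space, and we assume:
\begin{enumerate}
\item $\ee\xi_0=0$ and $\ee e^{\alpha|\xi_0|^2}<\infty$ for some $\alpha>0$;
\item the single variable $\xi_0/\sqrt n$ satisfies the LDP, with rate function $\psi$.
\end{enumerate}
Then $\psi(0)=0$ and $\psi(w)\ge\alpha|w|^2$. For real noise, (2) holds whenever the two limits
$$c_\pm=-\lim_{t\to\infty}t^{-2}\log\pp(\pm\xi_0>t)\in(0,\infty]$$
exist, and then $\psi(w)=c_\pm w^2$ for $\pm w\ge0$.

For the model \eqref{M} we define a state space $\GG$. If $|\theta|\ne1$, let $\GG=\rr$. If $|\theta|=1$, let $\GG$ be the smallest closed set that contains $0$ and is stable under the maps $u\mapsto\theta u+s$, $s\in\operatorname{supp}\mu$. It equals $\rr$ unless $\mu$ is carried by an arithmetic progression. Besides (1), we assume:
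\begin{enumerate}\setcounter{enumi}{2}
\item $\xi_0$ is real, $\pp(\xi_0=0)=0$, and $c_+=c_-=:c\in(0,\infty]$;
\item $\theta_n\to\theta$, and one of the following holds:
\begin{enumerate}[(a)]
\item $|\theta|<1$;
\item $|\theta|=1$, and either $\GG=\rr$ or $\theta_n=\theta$ for all $n$;
\item $|\theta|>1$, and $\mu$ has a positive continuous density $f$.
\end{enumerate}
\end{enumerate}
The tail condition in (3) holds for all bounded laws, all laws with lighter than Gaussian tails, and all finite Gaussian mixtures. An atom at $0$ is excluded because the estimators could then be undefined with a probability that is only exponentially small.

\subsection{Large deviations principle}

In \eqref{MA}, let $X_k$ take values in $\rr^d$. Let the matrices $a_j$ be the Fourier coefficients of a continuous function on the circle, whose supremum norm we denote by $\|a\|$. Let $F$ be a continuous map from $\rr^d$ to a Euclidean space such that
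$$F(y)=F_\infty(y)+o(|y|^2)\quad\text{as }|y|\to\infty,$$
where $F_\infty$ is continuous and $F_\infty(ty)=t^2F_\infty(y)$ for $t\ge0$. Lagged values can be included among the coordinates of $X_k$.

Let $\cS$ be the set of stationary laws $\nu$ of the noise sequence with $\ee_\nu|\xi_0|^2<\infty$. For finitely supported $a$, the spectral theorem gives
\begin{equation}\label{spec}
\ee_\nu|(a*\xi)_0|^2\le\|a\|^2\,\ee_\nu|\xi_0|^2 .
\end{equation}
By continuity, this defines $X_0\in L^2(\nu)$ for general $a$. Write $H$ for relative entropy and $\nu_b$ for the law of $b$ consecutive coordinates. The specific entropy is
$$h(\nu)=\sup_b\frac1bH(\nu_b|\mu^{\otimes b})=\lim_{b\to\infty}\frac1bH(\nu_b|\mu^{\otimes b}).$$
For finitely supported sequences $u,v$ of noise values, indexed by $\zz$, put $\Psi(u)=\sum_k\psi(u_k)$ and
$$
\Phi(u,w,v)=\Big((a*u)_0,\ \ w+\sum_{k\ge1}F_\infty((a*u)_k)+\sum_{k\le0}F_\infty((a*v)_k),\ \ (a*v)_0\Big).
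$$
Here $\sqrt n\,u$ and $\sqrt n\,v$ represent large innovations near the times $0$ and $n$.

\begin{thm}\label{T1}
Under the conditions (1) and (2), the sequence
$$T_n=\Big(\frac{X_0}{\sqrt n},\ \frac1n\sum_{k=1}^nF(X_k),\ \frac{X_n}{\sqrt n}\Big)$$
satisfies the LDP with rate function $I(z)=\lim_{\delta\downarrow0}I_\delta(z)$, where
$$
I_\delta(z)=\inf_{u,v,\ \nu\in\cS}\big\{\Psi(u)+h(\nu)+\Psi(v):\ |\Phi(u,\ee_\nu F(X_0),v)-z|<\delta\big\}.
$$
\end{thm}

\begin{rem}
Taking $X=\xi$ shows that (2) is necessary for this statement. The proof works along any subsequence on which (2) holds. Under (1), every subsequence contains such a further subsequence \cite[Lemma 4.1.23]{DZ}. Thus the theorem describes all subsequential rate functions under Gaussian integrability alone.
\end{rem}

We turn to \eqref{M}. For $x\in\rr$, let
$$\hat q_x(u,v)=uv-xu^2,\qquad\tilde q_x(u,v)=uv-xv^2 .$$
Let $\varrho_R(x,\lambda)$ be the spectral radius of the positive operator
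$$
Kg(u)=\ee\big[e^{\lambda\hat q_x(u,\theta u+\xi_0)}g(\theta u+\xi_0);\ |\theta u+\xi_0|\le R\big]
$$
on the bounded Borel functions on $\GG\cap[-R,R]$, and put
$$\Lambda_x(\lambda)=\sup_{R>0}\log\varrho_R(x,\lambda).$$
The two estimators share this function. They differ through the intervals
\begin{align*}
\hat D_x&=\{\lambda:\ \lambda(r-xr^2)\le c(1-\theta r)^2\ \text{ for all }|r|<1\},\\
\tilde D_x&=\{\lambda:\ \lambda(r-x)\le c(1-\theta r)^2\ \text{ for all }|r|<1\}.
\end{align*}

\begin{thm}\label{T2}
Assume (1), (3) and (4), and let $X_0=0$. Then $\hat\theta_n$ and $\tilde\theta_n$ satisfy the LDP with rate functions
\begin{equation}\label{rates}
\hat I(x)=-\inf_{\lambda\in\hat D_x}\Lambda_x(\lambda),\qquad
\tilde I(x)=-\inf_{\lambda\in\tilde D_x}\Lambda_x(\lambda),
\end{equation}
except that $\hat I(\theta)=0$, and that $\tilde I(1/\theta)=0$ when $|\theta|\ge1$.
\end{thm}

The next result concerns the stationary model of \cite{MWY}, in which the initial value also contributes.

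\begin{thm}\label{T3}
Assume (1) and (3). Let $\theta_n\in[0,1)$, $\theta_n\to1$, $n(1-\theta_n)\to\infty$ and $\GG=\rr$, and let $X$ be the stationary solution of \eqref{M}. Then the conclusion of Theorem \ref{T2} holds with $\theta=1$ and with $\hat D_x$ replaced by $\hat D_x\cap\tilde D_x$.
\end{thm}

\begin{rem}
For standard Gaussian noise, $c=1/2$. Put $s=\frac12(1+\theta^2)+\lambda x$ and $t=\theta+\lambda$. Then $\Lambda_x(\lambda)=-\frac12\log(s+\sqrt{s^2-t^2})$ for $s>|t|$, and \eqref{rates} gives
$$\tilde I(x)=\frac12\log\frac{1+\theta^2-2\theta x}{1-x^2}\quad(|x|<1),\qquad \hat I(x)=\log|2x-\theta|\quad(|x|\text{ large}).$$
This agrees with \cite{BGR,B}, as does the isolated zero of $\tilde I$ for $|\theta|>1$.

If instead $c=\infty$ and $|\theta|\le1$, then $\hat D_x=\tilde D_x=\rr$ and the two estimators have the same rate function. This case contains the Dickey-Fuller coefficient of the simple random walk, for which $\GG=\zz$.
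\end{rem}

\subsection{Applications}

\begin{prop}\label{P1}
Assume (1) and (2), and let $X$ be a real process of the form \eqref{MA} as above.
\begin{enumerate}[{\rm (i)}]
\item For every $M$, the vector $(C^*_{l,n})_{0\le l\le M}$ satisfies the LDP. So does the periodogram $(2\pi n)^{-1}|\sum_{k=1}^nX_ke^{ik\omega}|^2d\omega$, in the weak topology of finite positive measures on the circle.
\item If $X$ is a stationary stable autoregression of any order $p$, and its noise has no atoms, then the least squares and Yule-Walker estimators satisfy the LDP in $\rr^p$.
\end{enumerate}
The rate functions are obtained from Theorem \ref{T1} by contraction and, for the periodogram, a projective limit.
\end{prop}

In the explosive case the exponent of a small error does not depend on the noise.

\begin{prop}\label{P2}
In Theorem \ref{T2}, let $|\theta|>1$. Then $\hat I(x)\ge\log|\theta|$ for all $x\ne\theta$, with equality when $x$ lies between $1/\theta$ and $\theta$. Hence, for $0<\delta<|\theta|-1/|\theta|$,
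$$\lim_{n\to\infty}\frac1n\log\pp(|\hat\theta_n-\theta|\ge\delta)=-\log|\theta| .$$
\end{prop}

\section{Some preparations and auxiliary results}

For an exponentially tight sequence in a Euclidean space, it is enough to prove the upper and lower bounds for balls shrinking to each point \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}. We use this in all three theorems.

\subsection{Two elementary estimates}

\begin{lem}\label{L1}
As $t\downarrow0$, $t^2F(y/t)\to F_\infty(y)$ locally uniformly. For every $\eps>0$ there is $C_\eps$ such that
$$|F(y+y')-F(y)|\le\eps(1+|y|^2)+C_\eps|y'|^2 .$$
The same inequality holds for $F_\infty$ with $|y|^2$ in place of $1+|y|^2$.
\end{lem}

\begin{proof}
The first claim follows from $|F(y)-F_\infty(y)|\le\eps|y|^2+C_\eps$. Thus $t^2F(y/t)$ extends to a uniformly continuous function on $\{|y|\le2\}\times[0,1]$. Taking $t=(1+|y|^2)^{-1/2}$ gives the inequality when $t|y'|\le\delta$, for some $\delta=\delta(\eps)>0$. When $t|y'|>\delta$, it follows from the quadratic growth of $F$. Scaling gives the last claim.
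\end{proof}

The next lemma is due to Wu \cite{Wu}; see also \cite[Lemmas 4.2 and 4.3]{DGW}.

\begin{lem}\label{L2}
Under (1) there is $s_0>0$ such that $\ee e^{\langle y,\xi_0\rangle}\le e^{s_0^2|y|^2/2}$ for all $y$ and, for every filter $a\neq0$,
$$\ee\exp\Big(\frac1{4s_0^2\|a\|^2}\sum_{k=0}^n|(a*\xi)_k|^2\Big)\le2^{d(n+1)/2}.$$
\end{lem}

\begin{proof}
The first bound is the usual equivalent form of (1). Let $Z=((a*\xi)_k)_{0\le k\le n}$ and let $G$ be an independent standard Gaussian vector. Then
$$\ee e^{\lambda|Z|^2}=\ee e^{\sqrt{2\lambda}\langle G,Z\rangle}\le\ee e^{\lambda s_0^2\|a\|^2|G|^2},$$
which gives the second bound.
\end{proof}

\subsection{Entropy of blocks}

In this subsection $a_j=0$ for $|j|>m$, where $m\ge1$. For $N>4m$, let $B_N(w,\eta)$ be the event that
$$\Big|\frac1N\sum_{k=m+1}^{N-m}F(X_k)-w\Big|\le\eta$$
and that the first $2m$ and the last $2m$ of $|\xi_1|,\dots,|\xi_N|$ are at most $\eta\sqrt N$. It depends only on $\xi_1,\dots,\xi_N$.

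\begin{lem}\label{L3}
\begin{enumerate}[{\rm (i)}]
\item For $\nu\in\cS$ and $\eta>0$,
$$\liminf_{N\to\infty}\frac1N\log\pp\big(B_N(\ee_\nu F(X_0),\eta)\big)\ge-h(\nu).$$
\item There is $C=C(a,F)$ such that, whenever $\pp(B_N(w,\eta))>0$, some $\nu\in\cS$ satisfies
$$\pp(B_N(w,\eta))\le e^{-Nh(\nu)},\qquad|\ee_\nu F(X_0)-w|\le\eta+C(\eta^2+1/N).$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\pp'$ make the noise a concatenation of independent blocks with law $\nu_b$. Under $\pp'$, the averages of $F(X_k)$ converge to their mean over one block. This mean is $\ee_\nu F(X_0)+O(1/b)$, since only $2m$ terms involve a neighbouring block. All innovations have law $\nu_1$. So for large fixed $b$, the event $B_N$ in (i) has $\pp'(B_N)\to1$. The entropy inequality on the first $N$ coordinates gives
$$\pp'(B_N)\log\frac1{\pp(B_N)}\le(N+b)h(\nu)+\log2,$$
and (i) follows.

(ii) Let $\pi$ be the law of $(\xi_1,\dots,\xi_N)$ given $B_N=B_N(w,\eta)$. Then $H(\pi|\mu^{\otimes N})=-\log\pp(B_N)$. Concatenate independent blocks with law $\pi$ and shift by an independent uniform element of $\{1,\dots,N\}$. The resulting law $\nu$ belongs to $\cS$, and $h(\nu)\le H(\pi|\mu^{\otimes N})/N$ by convexity of relative entropy.

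The quantity $\ee_\nu F(X_0)$ is the expected average of $F(X_k)$ over one block. The terms $m<k\le N-m$ contribute $w$ up to an error $\eta$. Each of the other $2m$ terms involves only innovations bounded by $\eta\sqrt N$, so it is $O(1+\eta^2N)$.
\end{proof}

\subsection{A priori estimates for the estimators}

For the rest of this section we are in the setting of Theorem \ref{T2} or Theorem \ref{T3}. Put
$$S_n=\sum_{k=0}^nX_k^2,\qquad\Xi_n=\sum_{k=1}^n\xi_k^2 .$$
By (1), $\Xi_n/n$ is exponentially tight. Let $\theta_n^*$ denote either estimator. Its exceptional point is $x_*=\theta$ for $\hat\theta_n$, and $x_*=1/\theta$ for $\tilde\theta_n$ when $|\theta|\ge1$. For $\tilde\theta_n$ with $|\theta|<1$ there is no exceptional point.

\begin{lem}\label{L4}
\begin{enumerate}[{\rm (i)}]
\item $\lim_{\eps\downarrow0}\limsup_n\frac1n\log\pp(S_{n-1}\le\eps n)=-\infty$.
\item The sequence $\theta_n^*$ is exponentially tight.
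\item If $x$ is not exceptional and $M>0$, there are $\delta_0,K>0$ such that, for large $n$,
$$\pp(|\theta_n^*-x|\le\delta_0,\ S_n>Kn)\le e^{-Mn}.$$
\item If $x_*$ exists, then $\theta_n^*\to x_*$ in probability.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Xi_{n-1}\le(1+|\theta_n|)^2S_{n-1}$ and $\pp(\Xi_{n-1}\le\eps n)\le e^n(\ee e^{-\xi_0^2/\eps})^{n-1}$. Since $\mu(\{0\})=0$, this proves (i).

The model equation and the Cauchy-Schwarz inequality give
\begin{equation}\label{ap1}
(\hat\theta_n-\theta_n)^2S_{n-1}\le\Xi_n,\qquad S_n\le(1+2\theta_n^2)S_{n-1}+2\Xi_n,\qquad|\tilde\theta_n|\le1 .
\end{equation}
Moreover, $(1-\theta_n\tilde\theta_n)S_n=X_0^2+\sum_{k=1}^nX_k\xi_k$. In Theorem \ref{T2}, $X_0=0$. In Theorem \ref{T3}, for fixed $L$ and large $n$, we have $X_0^2\le4(X_j^2+L\Xi_n)$ for $1\le j\le L$, and hence $X_0^2\le4S_n/L+4L\Xi_n$. In both cases, for every $\eps>0$ and large $n$,
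\begin{equation}\label{ap2}
|1-\theta_n\tilde\theta_n|\le\eps+C_\eps\Xi_n/S_n .
\end{equation}
Now (ii) follows from (i) and \eqref{ap1}. If $x$ is not exceptional and $\delta_0$ is small, \eqref{ap1} and \eqref{ap2} give $S_n\le C\Xi_n$ on $\{|\theta_n^*-x|\le\delta_0\}$. This proves (iii).

By Lemma \ref{L2}, $\exp(t\sum_{k=1}^nX_{k-1}\xi_k-t^2s_0^2S_{n-1}/2)$ has mean at most one. Therefore
$$\pp(|\hat\theta_n-\theta_n|\ge\delta,\ S_{n-1}\ge\eps n)\le2e^{-\delta^2\eps n/(2s_0^2)},$$
which with (i) proves (iv) for $\hat\theta_n$.

For $\tilde\theta_n$, by \eqref{ap2} it suffices to show that $S_n/n\to\infty$ in probability. If $|\theta|=1$, then for each fixed $L$ and large $n$,
$$5S_n\ge\sum_{k=L}^n(X_k-\theta_n^LX_{k-L})^2=n\big(L\ee\xi_0^2+o_\pp(1)\big).$$
If $|\theta|>1$, then $X_n$ is the sum of $\theta_n^{n-1}\xi_1$ and an independent variable. Since $\xi_1$ has a density, $X_n^2/n\to\infty$ in probability.
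\end{proof}

\subsection{Confined trajectories}

Fix $x$. Let $(q,D)$ be $(\hat q_x,\hat D_x)$ or $(\tilde q_x,\tilde D_x)$, according to the estimator, and write $\Lambda=\Lambda_x$. Thus
$$D=\{\lambda:\ \lambda q(r,1)\le c(1-\theta r)^2\text{ for all }|r|<1\}.$$
Let $\pp_u^\vartheta$ be the law of the autoregression with coefficient $\vartheta$ started at $u$, and let $\pp_u=\pp_u^\theta$. Starting points always belong to $\GG$. When $\GG\ne\rr$, the phrase ``$\vartheta$ close to $\theta$'' means $\vartheta=\theta$. Put
$$Q_m=\sum_{k=1}^mq(X_{k-1},X_k).$$
The two choices of $q$ change $Q_m$ only by $x(X_m^2-X_0^2)$. So for either choice the spectral radius formula gives
\begin{equation}\label{Lam}
\Lambda(\lambda)=\sup_R\lim_{m\to\infty}\frac1m\log\sup_{|u|\le R}\ee_u\Big[e^{\lambda Q_m};\ \max_{k\le m}|X_k|\le R\Big].
\end{equation}
There are $R_1,p_1>0$ such that
\begin{equation}\label{stay}
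\pp_u(|X_1|\le R_1)\ge p_1\quad\text{for }|u|\le R_1 .
\end{equation}
In the cases (a) and (b), take a bounded innovation of sign opposite to $\theta u$. In the case (c), use the positivity of $f$. In particular $\Lambda>-\infty$.

We shall compare \eqref{Lam} with a weaker form of confinement. Let
$$\Gamma_m(R)=\{|X_1|\le R,\ |X_m|\le R,\ S_m\le Rm\},$$
$$\Lambda^R(\lambda)=\limsup_{m\to\infty}\frac1m\log\sup_{|u|\le R}\ee_u[e^{\lambda Q_m};\Gamma_m(R)].$$
Let $\cA$ be the set of $(b,\kappa)\in\rr^2$ with the following property. For all $\eta,R_0>0$ there are $R'$, $N_0$ and a neighbourhood $U$ of $\theta$ (with $U=\{\theta\}$ if $\GG\ne\rr$) such that
\begin{equation}\label{defA}
\pp_u^\vartheta\Big(|Q_N-bN|\le\eta N,\ \max_{k\le N}|X_k|\le R'\Big)\ge e^{-N(\kappa+\eta)}
\end{equation}
for all $|u|\le R_0$, $N\ge N_0$ and $\vartheta\in U$. Clearly $\kappa\ge0$ on $\cA$. Using two such events on consecutive time intervals shows that $\cA$ is convex.

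\begin{lem}\label{L5}
For every $\lambda\in\rr$,
$$\Lambda(\lambda)=\sup_R\Lambda^R(\lambda)=\sup_{(b,\kappa)\in\cA}(\lambda b-\kappa).$$
\end{lem}

\begin{proof}
The definitions give $\sup_\cA(\lambda b-\kappa)\le\Lambda(\lambda)\le\sup_R\Lambda^R(\lambda)$. Fix $R$ with $\Lambda^R(\lambda)>-\infty$. On $\Gamma_m(R)$ we have $|Q_m|\le(1+|x|)Rm$. Hence there is $b$ such that, with $\kappa=\lambda b-\Lambda^R(\lambda)$, for every $\eta>0$,
$$\limsup_{m\to\infty}\frac1m\log\sup_{|u|\le R}\pp_u(E_m)\ge-\kappa,\qquad E_m=\Gamma_m(R)\cap\{|Q_m-bm|\le\eta m\}.$$
Otherwise a finite cover of the range of $Q_m/m$ would give an exponent smaller than $\Lambda^R(\lambda)$. It remains to prove that $(b,\kappa)\in\cA$.

{\bf Step 1.} Fix $\eta\in(0,1)$ and $R_0\ge R+1$. Choose a large $m$ and $|u|\le R$ with $\pp_u(E_m)\ge e^{-m(\kappa+\eta)}$. We claim that there are $T$ and $p\in(0,1]$ independent of $m$, and $C=C(R,x)$, with the following property. For $\vartheta$ close enough to $\theta$ (depending on $m$) and every $|u'|\le R_0$, there is $m'\in[m,m+T]$ such that
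\begin{equation}\label{block}
\pp_{u'}^\vartheta\Big(|Q_{m'}-bm|\le C\eta m,\ |X_{m'}|\le R_0,\ \max_{k\le m'}|X_k|\le C_m\Big)\ge p\,e^{-m(\kappa+\eta)},
\end{equation}
where $C_m$ does not depend on $u'$ or $\vartheta$.

For fixed $m$, the paths in $E_m$ and their innovations are bounded. Also, adding to such a path a sequence $\Delta$ with
\begin{equation}\label{Delta}
\sum_{k=0}^m\Delta_k^2\le2\eta^2m,\qquad|\Delta_m|\le1,
\end{equation}
changes $Q_m$ by at most $C\eta m$, because $S_m\le Rm$.

{\it Case} (a). Use the innovations of $E_m$, starting from $u'$. The path changes by $\Delta_k=\theta^k(u'-u)+o(1)$ as $\vartheta\to\theta$. So \eqref{Delta} holds for large $m$, and \eqref{block} holds with $T=0$ and $p=1$.

{\it Case} (b). Every point of $\GG$ can be approached from every other by finitely many steps $y\mapsto\theta y+s$ with $s\in\operatorname{supp}\mu$. Indeed, if $\theta=1$, then $\GG$ is a closed semigroup containing numbers of both signs, hence a group. If $\theta=-1$, then $\GG=\mathbb H\cup(s+\mathbb H)$, where $s$ is any support point and $\mathbb H$ is the closed group generated by the differences of support points. One step exchanges these two cosets, and two steps translate by an arbitrary difference.

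By compactness, there are therefore $T$ and $p$, depending only on $\eta$ and $R_0$, such that at most $T$ innovations bounded by $T$ bring the chain from $u'$ to within $\eta/2$ of $u$ with probability at least $p$. The number of steps is a Borel function of $(u,u')$, and the statement remains true for $\vartheta$ close to $\theta$. Follow these steps by the innovations of $E_m$. Since $|\theta|=1$, we have $|\Delta_k|\le\eta$ for all $k\le m$ when $\vartheta$ is close to $\theta$. The initial steps contribute at most $\eta m$ to $|Q_{m'}|$ for large $m$. This proves \eqref{block}.

{\it Case} (c). Use the same paths $(x_1,\dots,x_m)$. Replacing $u$ by $u'$ multiplies their density by $f(x_1-\theta u')/f(x_1-\theta u)$. Since $|x_1|\le R$, this factor is at least some $2p$ independent of $m$. Replacing $\theta$ by a close enough $\vartheta$ multiplies the density by at least $1/2$. Only the first term of $Q_m$ changes, by a bounded amount. So \eqref{block} holds with $T=0$.

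{\bf Step 2.} Apply \eqref{block} repeatedly, by the strong Markov property, while at least $m+T$ of the $N$ steps remain. Restrict each remaining innovation to a bounded set of probability at least $1/2$. The number of rounds lies between $N/(m+T)-1$ and $N/m$. With probability at least
$$2^{-(m+T)}\big(p\,e^{-m(\kappa+\eta)}\big)^{N/m},$$
the path stays in an interval independent of $N$, and
$$|Q_N-bN|\le(C\eta+|b|T/m)N+O_m(1).$$
Since $T$ and $p$ do not depend on $m$, we may take $m$ so large that $|b|T/m\le\eta$ and $p^{1/m}\ge e^{-\eta}$. As $\eta$ is arbitrary, $(b,\kappa)\in\cA$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Finite moving averages}

Suppose first that $a_j=0$ for $|j|>m$. Exponential tightness follows from Lemma \ref{L2}. For fixed $L\ge4m$ and $N=n-2L-1$, define
$$
u^n_k=\frac{\xi_k}{\sqrt n}1_{\{-m\le k\le L\}},\qquad
w^n=\frac1N\sum_{k=L+m+1}^{n-L-m-1}F(X_k),\qquad
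v^n_k=\frac{\xi_{n+k}}{\sqrt n}1_{\{-L\le k\le m\}}.
$$
These depend on disjoint sets of innovations. By (2) and independence, each of $u^n$ and $v^n$ satisfies the LDP with rate function $\Psi$ \cite[Exercise 4.2.7]{DZ}. Below, the event $B_N$ refers to the middle innovations $\xi_{L+1},\dots,\xi_{n-L-1}$.

Let $J_L$ be the set of $k$ for which $k$ or $n-k$ lies in $(L-2m,L+2m]$. If $|\xi_k|\le\eta\sqrt n$ for all $k\in J_L$, then
\begin{equation}\label{cut}
|T_n-\Phi(u^n,w^n,v^n)|\le C\eta^2+o(1),
\end{equation}
uniformly for $(u^n,w^n,v^n)$ in bounded sets, with $C$ independent of $L$.

To see this, note that $X_k=\sqrt n\,(a*u^n)_k$ for $0\le k\le L-m$. For the next $2m$ indices, both $X_k/\sqrt n$ and $(a*u^n)_k$ are $O(\eta)$. For $k>L+m$ we have $(a*u^n)_k=0$. The right end is symmetric, and the first claim of Lemma \ref{L1} gives \eqref{cut}.

{\bf Lower bound.} Fix $u,\nu,v$. We may set $u_k=0$ for $k<-m$ and $v_k=0$ for $k>m$, since this leaves $\Phi$ unchanged and does not increase $\Psi$. Choose $L$ so that both sequences vanish for $|k|>L-2m$. Consider the independent events
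$$\max_k|u_k^n-u_k|<\eta,\qquad B_N(\ee_\nu F(X_0),\eta),\qquad\max_k|v_k^n-v_k|<\eta .$$
By Lemma \ref{L3}(i), their intersection has probability at least
$$\exp\{-n(\Psi(u)+h(\nu)+\Psi(v)+o(1))\}.$$
By \eqref{cut}, on this intersection $T_n$ lies in any prescribed neighbourhood of $\Phi(u,\ee_\nu F(X_0),v)$, for small $\eta$ and large $n$. Thus
$$\liminf_n\frac1n\log\pp(|T_n-z|<\delta)\ge-I_\delta(z).$$

{\bf Upper bound.} Fix $z,\delta,M$ and a small $\eta>0$. Choose $K$ so that $\sum_{k=-m}^{n+m}|\xi_k|^2\le Kn$ outside an event of probability $e^{-Mn}$. Let $i_0>4K/\eta^2$. For large $n$ the sets $J_{4mi}$, $1\le i\le i_0$, are disjoint. So for one of these values $L=4mi$, all innovations in $J_L$ are bounded by $\eta\sqrt n/2\le\eta\sqrt N$.

For each such $L$, the triple $(u^n,w^n,v^n)$ lies in a compact set independent of $n$. Cover it by finitely many products $A\times\overline B(w,\eta)\times A'$, with $A,A'$ compact and so small that $\Phi$ oscillates by at most $3\eta$ on each product. By \eqref{cut}, for large $n$,
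$$\pp(|T_n-z|<\delta)\le e^{-Mn}+\sum\pp(u^n\in A)\,\pp(B_N(w,\eta))\,\pp(v^n\in A').$$
The sum runs over the values of $L$ and those products on which $|\Phi-z|\le\delta+C\eta^2+4\eta$. The number of terms does not depend on $n$.

For one term, let $u$ and $v$ minimize $\Psi$ on $A$ and $A'$. If either minimum is infinite, the term is superexponentially small. Otherwise its outer factors have product at most $e^{-n(\Psi(u)+\Psi(v)+o(1))}$. If its middle factor is positive, Lemma \ref{L3}(ii) bounds it by $e^{-Nh(\nu)}$, where $\nu$ depends on $n$ and
$$|\Phi(u,\ee_\nu F(X_0),v)-z|<2\delta$$
for small $\eta$ and large $n$. Hence $h(\nu)\ge I_{2\delta}(z)-\Psi(u)-\Psi(v)$, and
$$\limsup_n\frac1n\log\pp(|T_n-z|<\delta)\le-\min(M,I_{2\delta}(z)).$$
Letting $M\to\infty$ and $\delta\to0$ proves the theorem for finite filters.

\subsection{Exponential approximation}

As in \cite{DV,Wu}, let $a^m$ be the Fej\'er means of $a$, so that $\|a-a^m\|\to0$. A superscript $m$ denotes the corresponding objects. By Lemma \ref{L2}, $T_n$ and $n^{-1}\sum_{k=0}^n|X_k|^2$ are exponentially tight. The same lemma, applied to $a-a^m$, gives for every $t>0$
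$$\lim_{m\to\infty}\limsup_{n\to\infty}\frac1n\log\pp\Big(\sum_{k=0}^n|X_k-X_k^m|^2>tn\Big)=-\infty .$$
By Lemma \ref{L1}, the $T_n^m$ are therefore exponentially good approximations of $T_n$. By \cite[Theorem 4.2.16]{DZ} and exponential tightness, $T_n$ satisfies the LDP with rate function
$$\sup_{\delta>0}\liminf_{m\to\infty}\inf_{|z'-z|<\delta}I^m(z')=\sup_{\delta>0}\liminf_{m\to\infty}I_\delta^m(z).$$
To identify it, observe that
$$\alpha\sum_k|u_k|^2\le\Psi(u),\qquad\alpha\ee_\nu|\xi_0|^2\le h(\nu)+\log\ee e^{\alpha|\xi_0|^2}.$$
These bounds, \eqref{spec}, Parseval's identity and Lemma \ref{L1} show that
$$\Phi^m(u,\ee_\nu F(X_0^m),v)\to\Phi(u,\ee_\nu F(X_0),v)$$
uniformly on every set where $\Psi(u)+h(\nu)+\Psi(v)$ is bounded. Hence $I_{2\delta}(z)\le\liminf_mI_\delta^m(z)\le I_\delta(z)$, and the rate function is $I$. \qed

\section{Proof of Theorem \ref{T2}}

Lemma \ref{L4} gives exponential tightness and both bounds at the exceptional point. Fix a non-exceptional $x$ and put $I^*=-\inf_D\Lambda$. Since $X_0=0$, the difference $\theta_n^*-x$ equals $Q_n/S_{n-1}$ for least squares and $Q_n/S_n$ for Yule-Walker.

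\subsection{Upper bound}

We use Yakubovich's S-lemma \cite{PT}. It states that if $A,B$ are real quadratic forms, $B$ takes a positive value, and $A\ge0$ on $\{B\ge0\}$, then $A\ge\beta B$ everywhere for some $\beta\ge0$.

\begin{lem}\label{L6}
Let $\lambda\in D$, $\Lambda(\lambda)<\infty$ and $\eps>0$. There are $c'\in(0,c)$ and $\beta\ge0$ such that, for all real $u,v$,
\begin{equation}\label{Sl}
\lambda q(u,v)+\beta(v^2-u^2)\le c'(v-\theta u)^2+\eps v^2 .
\end{equation}
Moreover, there is $C$ such that for $\vartheta$ close to $\theta$, all $u\in\GG$ and all $l\ge0$,
\begin{equation}\label{mom}
\ee_u^\vartheta e^{\lambda Q_l-3\eps S_l}\le Ce^{\beta u^2+l(\Lambda(\lambda)+3\eps)} .
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1.} The inequality $\lambda q(r,1)\le c(1-\theta r)^2$ extends to $r=\pm1$. This is clear unless $c=\infty$ and $r=\theta=\pm1$. In that case, by \eqref{stay}, the chain started at $u$ stays within $R_1$ of $\theta^ku$ for $m$ steps with probability at least $p_1^m$. Thus
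$$\Lambda(\lambda)\ge\lambda q(\theta,1)u^2-C(1+|u|).$$
Since $\GG$ is unbounded and $\Lambda(\lambda)<\infty$, we get $\lambda q(\theta,1)\le0$, as required.

By compactness of $[-1,1]$, there is $c'\in(0,c)$ with $\lambda q(r,1)\le c'(1-\theta r)^2+\eps$ on that interval. So the form $c'(v-\theta u)^2+\eps v^2-\lambda q(u,v)$ is nonnegative on $\{v^2\ge u^2\}$. The S-lemma gives \eqref{Sl}.

{\bf Step 2.} Put $w(u,v)=\lambda q(u,v)+\beta(v^2-u^2)-\eps u^2-2\eps v^2$. For $\vartheta$ close to $\theta$, \eqref{Sl} yields
\begin{equation}\label{wb}
w(u,v)\le c'(v-\vartheta u)^2-\frac\eps2(u^2+v^2).
\end{equation}
Let
$$W_l=\sum_{k=1}^lw(X_{k-1},X_k),\qquad Z_l(\vartheta)=\sup_u\ee_u^\vartheta e^{W_l},\qquad C_0=\ee e^{c'\xi_0^2}<\infty .$$
Choose $R\ge1$ with $C_0e^{-\eps R/2}\le e^{\Lambda(\lambda)}$. Call the step $k$ good if $|X_{k-1}|\le R$ and $|X_k|\le R$. By \eqref{wb},
\begin{equation}\label{bad}
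\sup_u\ee_u[e^{W_1};\text{ step 1 is not good}]\le e^{\Lambda(\lambda)}.
\end{equation}
For the same reason, $\ee_u[e^{W_l};S_l>Rl]\le e^{l\Lambda(\lambda)}$ for $l\ge1$. On $\Gamma_l(R)$ we have $W_l\le\lambda Q_l+\beta R^2$. Since $\Lambda^R\le\Lambda$ by Lemma \ref{L5}, it follows that
\begin{equation}\label{good}
\sup_{|u|\le R}\ee_u[e^{W_l};\ |X_1|\le R,\ |X_l|\le R]\le Ce^{l(\Lambda(\lambda)+\eps)},\qquad l\ge1 .
\end{equation}
Decompose a path according to its first and last good steps, if there are any. Apply \eqref{good} from the first to the last, inclusive, and \eqref{bad} to all other steps. The Markov property gives
$$Z_l(\theta)\le C(l+1)^2e^{l(\Lambda(\lambda)+\eps)} .$$

{\bf Step 3.} Fix $m$ with $Z_m(\theta)\le e^{m(\Lambda(\lambda)+2\eps)}$. By \eqref{wb} and dominated convergence, $\ee_u^\vartheta e^{W_m}$ is continuous in $(u,\vartheta)$ and at most $C_0^me^{-\eps u^2/2}$. Hence $Z_m(\vartheta)\le e^{m(\Lambda(\lambda)+3\eps)}$ for $\vartheta$ close to $\theta$. The sequence $Z_l(\vartheta)$ is submultiplicative and at most $C_0^l$, so $Z_l(\vartheta)\le Ce^{l(\Lambda(\lambda)+3\eps)}$ for all $l$. Finally, $\lambda Q_l-3\eps S_l\le W_l+\beta X_0^2$, which proves \eqref{mom}.
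\end{proof}

Given $M$, take $K$ and $\delta\le\delta_0$ from Lemma \ref{L4}(iii). On $\{|\theta_n^*-x|\le\delta,\ S_n\le Kn\}$ we have $|Q_n|\le\delta Kn$. For $\lambda$ as in Lemma \ref{L6}, Markov's inequality gives
$$\pp(|\theta_n^*-x|\le\delta)\le e^{-Mn}+C\exp\big\{n\big(\Lambda(\lambda)+3\eps+(|\lambda|\delta+3\eps)K\big)\big\}.$$
Let $n\to\infty$, $\delta\to0$, $\eps\to0$ and $M\to\infty$, in this order. Optimizing over $\lambda\in D$ gives the upper bound $-I^*$.

\subsection{Lower bound}

Suppose that $I^*<\infty$ and fix $\kappa_*>I^*$.

{\bf Step 1.} Let
$$\cC=\big\{(tq(r,1),\kappa)\in\rr^2:\ t\ge0,\ |r|<1,\ \kappa\ge tc(1-\theta r)^2\big\}.$$
This is a union of rays in the closed upper half-plane, stable under an increase of $\kappa$. It is therefore an angular sector, and so a convex cone. We claim that $(0,\kappa_*)$ belongs to the closure of $\cA+\cC$.

If not, strict separation gives $\lambda,\tau\in\rr$ and $\gamma>0$ such that
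$$\lambda b-\tau\kappa\le-\tau\kappa_*-\gamma\quad\text{on }\cA+\cC .$$
The set $\cA$ is nonempty by Lemma \ref{L5}. Hence $\lambda b\le\tau\kappa$ on $\cC$, and in particular $\tau\ge0$.

If $\tau>0$, normalize it to $1$. Then $\lambda\in D$, and $\Lambda(\lambda)<-\kappa_*$ by Lemma \ref{L5}. If $\tau=0$, then $t\lambda\in D$ and $\Lambda(t\lambda)\le-t\gamma$ for all $t>0$. Both alternatives contradict $I^*<\kappa_*$.

Thus, given $\eta\in(0,1)$, there are $(b,\kappa)\in\cA$, $t\ge0$ and $|r|<1$ with
\begin{equation}\label{split}
|b+tq(r,1)|<\eta,\qquad\kappa+tc(1-\theta r)^2<\kappa_*+\eta .
\end{equation}

{\bf Step 2.} We realize the terms containing $t$ by a geometric path at the end of the sample. We claim that there are $L_n=o(n)$ such that, for every $R$ and large $n$,
\begin{equation}\label{end}
\inf_{|u|\le R}\pp_u^{\theta_n}\big(|Q_{L_n}-ntq(r,1)|\le\eta n\big)\ge e^{-n(tc(1-\theta r)^2+\eta)} .
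\end{equation}
For $t=0$ take $L_n=0$. For $t>0$ put $z=\sqrt{t(1-r^2)}$.

{\it Case $c<\infty$.} Let $y_0=0$ and $y_k=zr^{L-k}$ for $1\le k\le L$. As $L\to\infty$,
$$\sum_{k=1}^Lq(y_{k-1},y_k)\to tq(r,1),\qquad\sum_{k=1}^L(y_k-\theta y_{k-1})^2\to t(1-\theta r)^2 .$$
Take $L_n=L$ large and fixed. Require each $\xi_k/\sqrt n$ to lie in a small neighbourhood of $y_k-\theta y_{k-1}$. Then $X_k/\sqrt n$ is as close to $y_k$ as we wish. The LDP for $\xi_0/\sqrt n$, whose rate function is $cw^2$, gives \eqref{end}.

{\it Case $c=\infty$.} By \eqref{split}, $r=1/\theta$, so we are in the case (c). Let $L_n=\lceil\sqrt n\rceil$ and $y_k=z\sqrt n\,\theta_n^{k-L_n}$. Then $y_0\to0$ and $y_k=\theta_ny_{k-1}$. Since $f$ is positive and continuous, the event that $|X_k-y_k|\le1$ for $1\le k\le L_n$ has probability at least $e^{-C_RL_n}$. On it, $Q_{L_n}=ntq(r,1)+o(n)$. This proves \eqref{end}.

{\bf Step 3.} Apply \eqref{defA} to the first $n-L_n$ steps and \eqref{end} to the others. By \eqref{split}, for large $n$,
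\begin{equation}\label{low}
\pp(|Q_n|\le4\eta n)\ge e^{-n(\kappa_*+3\eta)} .
\end{equation}
By Lemma \ref{L4}(i), there is $\eps_0>0$, independent of $\eta$, with $\pp(S_{n-1}\le\eps_0n)\le e^{-n(\kappa_*+4)}$ for large $n$. Therefore
$$\pp(|\theta_n^*-x|\le4\eta/\eps_0)\ge\tfrac12e^{-n(\kappa_*+3\eta)} .$$
Letting $\eta\downarrow0$ and $\kappa_*\downarrow I^*$ completes the proof. \qed

\section{Proof of Theorem \ref{T3}}

Lemmas \ref{L4}, \ref{L5} and \ref{L6} apply, so it remains to account for the beginning of the sample. Fix $x\ne1$. Let $Q_n^*$ be the numerator of $\theta_n^*-x$, which is $Q_n$ for least squares and $Q_n-xX_0^2$ for Yule-Walker. In both cases, for $0\le j\le n$,
\begin{equation}\label{Qs}
\Big|Q_n^*-\sum_{k=1}^j\hat q_x(X_{k-1},X_k)-(Q_n-Q_j)\Big|\le|x|X_j^2 .
\end{equation}

{\bf Upper bound.} Let $\lambda\in D\cap\tilde D_x$ with $\Lambda(\lambda)<\infty$. Apply \eqref{Sl} to $\tilde q_x$ and exchange $u$ and $v$. Since $\tilde q_x(v,u)=\hat q_x(u,v)$ and $\theta_n\to1$, there are $c''\in(0,c)$ and $\tilde\beta\ge0$ such that, for large $n$,
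$$\lambda\sum_{k=1}^j\hat q_x(X_{k-1},X_k)\le c''\Xi_j+3\eps S_n+\tilde\beta X_j^2 .$$
Fix $\gamma\in(0,1)$. On $\{|\theta_n^*-x|\le\delta,\ S_n\le Kn\}$ there is $j\le\gamma n$ with $X_j^2\le K/\gamma$. For this $j$, \eqref{Qs} gives
$$c''\Xi_j+\lambda(Q_n-Q_j)-3\eps\sum_{k=j}^nX_k^2\ge-(|\lambda|\delta+6\eps)Kn-O(1).$$
By Markov's inequality, the Markov property at time $j$ and \eqref{mom}, the event has probability at most
$$O(1)\,e^{(|\lambda|\delta+6\eps)Kn}\sum_{j\le\gamma n}\big(\ee e^{c''\xi_0^2}\big)^je^{(n-j)(\Lambda(\lambda)+3\eps)} .$$
Let $n\to\infty$ and then $\gamma\to0$, and conclude as in Section 5.1.

{\bf Lower bound.} Choose $0<s<R_0$ such that $\mu$ gives mass at least $p>0$ to both $[s,R_0]$ and $[-R_0,-s]$. An innovation from the interval opposite in sign to $X_{k-1}$ gives $|X_k|\le\max(R_0,|X_{k-1}|-s)$. Since $\ee X_0^2=o(n)$, we may use $\lceil\sqrt n/s\rceil$ such steps before time $0$ to obtain
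$$\pp(|X_0|\le R_0)\ge e^{-O(\sqrt n)} .$$
So every element of $\cA+\cC$ is realized as in Section 5.2. This finishes the proof for $\tilde\theta_n$. It also does so for $\hat\theta_n$ when $c=\infty$, since then $\tilde D_x=\rr$.

For $\hat\theta_n$ with $c<\infty$, replace $\cC$ by the union of the cones for $\hat q_x$ and $\tilde q_x$, which is again a sector. The separation argument now applies with $\hat D_x\cap\tilde D_x$. The only new task is to produce the value $nt\tilde q_x(r,1)=nt\hat q_x(1,r)$ at cost $ntc(1-r)^2$. We do this at the beginning of the sample.

With $z=\sqrt{t(1-r^2)}$, let
$$y_k=z(1+k/L)\ \ (-L\le k\le0),\qquad y_k=zr^k\ \ (0<k<L),\qquad y_L=0 .$$
As $L\to\infty$,
$$\sum_{k=1}^L\hat q_x(y_{k-1},y_k)\to t\hat q_x(1,r),\qquad\sum_{k=1-L}^L(y_k-y_{k-1})^2\to t(1-r)^2 .$$
Fix $L$ large and $\gamma>0$ small. Since $X_{-L}/\sqrt n\to0$ in probability, the event that $|X_k/\sqrt n-y_k|\le\gamma$ for all $|k|\le L$ has probability at least $e^{-n(tc(1-r)^2+\eta/2)}$ for large $n$.

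It remains to return from $|X_L|\le\gamma\sqrt n$ to a bounded interval. Consider an innovation of sign opposite to $u$ and modulus in $(0.6|u|,|u|]$. By (3), there is $R_2$ such that, for large $n$,
$$\pp_u^{\theta_n}(|X_1|\le|u|/2)\ge e^{-cu^2}\quad\text{for }|u|\ge R_2 .$$
Repeated halving reaches $[-R_2,R_2]$ in $O(\log n)$ steps. It has probability at least $e^{-2c\gamma^2n}$ and contributes $O(\gamma^2n)$ to $Q_n$. Applying \eqref{defA} to the remaining steps gives \eqref{low} for small $\gamma$, and the proof ends as before. \qed

\section{Proofs of Propositions \ref{P1} and \ref{P2}}

\begin{proof}[Proof of Proposition \ref{P1}]
(i) Apply Theorem \ref{T1} to the vector $(X_{k-M},\dots,X_{k+M})^\top$ with $F(y)=yy^\top$. For $l\le M$, the sum $n^{-1}\sum_{k=1}^{n-l}X_{k+l}X_k$ is a continuous function of $T_n$, because the omitted terms are products of boundary coordinates of $T_n$. The factor $n/(n-l)$ is negligible by exponential tightness. The contraction principle gives the first claim.

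The same sums are the Fourier coefficients of the periodogram. For finite positive measures on the circle, weak convergence is equivalent to convergence of all Fourier coefficients, and positive definite sequences form a closed set. The second claim thus follows from the Dawson-G\"artner theorem \cite[Theorem 4.6.1]{DZ}.

(ii) Take $M=p$ and let $Y_k=(X_k,\dots,X_{k-p+1})^\top$. Each estimator has the form $G(T_n)^{-1}g(T_n)$, where $G$ and $g$ are continuous and
$$y^\top G(T_n)y\ge\frac1n\sum_{k=p}^{n-1}(y^\top Y_k)^2 .$$
Fix $y=(y_0,\dots,y_{p-1})^\top\ne0$, with first nonzero coordinate $y_i$. Then $y^\top Y_k$ is $y_i\xi_{k-i}$ plus a function of earlier innovations. Successive conditioning gives
$$\pp\big(y^\top G(T_n)y<\eps\big)\le e^n\Big(\sup_{s\in\rr}\ee e^{-(y_i\xi_0-s)^2/\eps}\Big)^{n-p}.$$
The supremum tends to $0$ as $\eps\downarrow0$, since $\mu$ has no atoms. By the lower bound of the LDP, $I(z)=\infty$ whenever $G(z)$ is singular. Thus $G^{-1}g$ is continuous at every point where $I$ is finite, which suffices for the contraction principle \cite[Theorem 4.2.1 and the remarks after it]{DZ}.
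\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Given $\xi_2,\dots,\xi_m$, the condition $|X_m|\le R$ confines $X_1$ to an interval of length $2R|\theta|^{1-m}$. As $f$ is locally bounded, \eqref{Lam} gives $\Lambda_x(0)\le-\log|\theta|$. Since $0\in\hat D_x$, the inequality follows.

Now let $x\ne\theta$ lie between $1/\theta$ and $\theta$, and let $\lambda\in\hat D_x$. Taking $r=1/\theta$ gives $\lambda(\theta-x)\le0$, and hence $\lambda(1/\theta-x)\ge0$. For fixed innovations, change variables from $u=X_0$ to $v=X_m$. This gives
$$\int_{-R}^R\ee_u[e^{\lambda Q_m};\Gamma_m(R)]\,du=|\theta|^{-m}\int_{-R}^R\ee'_v[e^{\lambda Q_m};\Gamma_m(R),\ |X_0|\le R]\,dv,$$
where under $\ee'_v$ we have $X_m=v$ and $X_{k-1}=(X_k-\xi_k)/\theta$.

The backward process is a stable autoregression. Uniformly for $|v|\le1$,
$$\frac{Q_m}m\to\Big(\frac1\theta-x\Big)\frac{\ee\xi_0^2}{\theta^2-1}\quad\text{in probability},$$
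and by Markov's inequality the constraints on the right hold with probability at least $1/2$ when $R$ is large. So $\Lambda^R(\lambda)\ge-\log|\theta|$, and Lemma \ref{L5} gives $\hat I(x)\le\log|\theta|$. The stated limit now follows from the LDP.
\end{proof}

\section{Appendix}

We show that under (1) alone the LDP for $\hat\theta_n$ can fail, even for $\theta_n\equiv0$ and $X_0=0$. Let $t_j=j!$. Let $\mu$ be carried by $\{\pm t_j,\pm3t_j:j\ge1\}$, with $\mu(\{t\})$ proportional to $e^{-t^2}$. Then (1) holds and $|\xi_0|\ge1$.

Take first $n=t_j^2$. The event
$$\xi_1=\dots=\xi_{n-2}=1,\qquad\xi_{n-1}=t_j,\qquad\xi_n=3t_j$$
has probability at least $e^{-Cn}$, and on it $\hat\theta_n\to2$. If an LDP held, its rate function would be finite somewhere in $[7/4,9/4]$. Its lower bound would then give
\begin{equation}\label{contra}
\liminf_{n\to\infty}\frac1n\log\pp(\hat\theta_n>3/2)>-\infty .
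\end{equation}

Take now $n=t_jt_{j+1}$. By the Cauchy-Schwarz inequality, $\hat\theta_n^2\le1+\xi_n^2/(n-1)$. So for large $j$, the event $\hat\theta_n>3/2$ forces $|\xi_n|>3t_j$, and hence $|\xi_n|\ge t_{j+1}$. This has probability at most $Ce^{-t_{j+1}^2}=Ce^{-(j+1)n}$, which contradicts \eqref{contra}.

\end{document}
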